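# Wiener's lemma along polynomials of primes, without major and minor arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Wiener lemma of Cuny, Eisner and Farkas along polynomials and polynomials of primes. Its difficult ingredient is the Vinogradov–Rhin equidistribution theorem, which we prove in full from Chebyshev's bounds, inclusion–exclusion and the Cauchy–Schwarz inequality. One argument covers every degree and every irrational number.

## 1. Introduction

Write $e(t)=e^{2\pi it}$, let $\mathbb T$ be the unit circle, and let $p_n$ be the $n$th prime. For a measure $\mu$ on $\mathbb T$ put $\widehat\mu(n)=\int\lambda^n\,d\mu(\lambda)$. The main theorem of [CEF] (Theorem 4.2 there) is the following.

**Theorem A** (Cuny–Eisner–Farkas). *Let $P$ be a non-constant polynomial with $P(\mathbb Z)\subseteq\mathbb Z$, and let $k_n=P(n)$ or $k_n=P(p_n)$. The limit $c(\zeta)=\lim_{N\to\infty}\frac1N\sum_{n\le N}\zeta^{k_n}$ exists for every $\zeta\in\mathbb T$, and every finite positive Borel measure $\mu$ on $\mathbb T$ satisfies*
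$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N|\widehat\mu(k_n)|^2
=\sum_{\zeta\in e(\mathbb Q)}c(\zeta)\sum_{\lambda\text{ atom}}\mu(\{\lambda\})\,\mu(\{\lambda\zeta\})
\le\sum_{\lambda\in U}\mu\bigl(\lambda e(\mathbb Q)\bigr)^2 .
$$
*Here $U$ consists of one atom from each coset of $e(\mathbb Q)$ that contains an atom. Equality holds if and only if $c(\lambda_1\overline{\lambda_2})=1$ for all atoms $\lambda_1,\lambda_2$ lying in the same coset.*

The measure theory needed for this takes a few lines (Section 5). The difficulty lies in the next statement.

**Theorem B** (Vinogradov [Vi], Rhin [Rh]). *Let $F$ be a real polynomial with an irrational coefficient other than the constant term. Then*
$$\sum_{p\le x}e(F(p))=o(\pi(x))\qquad(x\to\infty).$$

This difficulty cannot be bypassed. For irrational $\alpha$, Theorem A with $\mu=\delta_1+\delta_{e(\alpha)}$ is the real part of Theorem B for $F=\alpha P$. Proofs of Theorem A should therefore be compared with their proofs of Theorem B included.

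### Previous proofs

The case $k_n=P(n)$ rests on Weyl's theorem [W]. For $k_n=P(p_n)$, the paper [CEF] indicates two routes.

1. **The classical route** [Vi, Rh], streamlined by Vaughan's identity [Va] (see [Ha] for higher degrees), is the simplest previous one that I know. One approximates a coefficient by a fraction $a/q$, decomposes the von Mangoldt function, and proves quantitative Weyl estimates for the resulting linear and bilinear sums. These estimates lose at least a power of $\log x$, so they say nothing when $q$ is small. For very well approximable irrationals this happens at arbitrarily large $x$. A second, "major arc" argument is then needed, normally using the Siegel–Walfisz theorem and bounds for complete exponential sums.
2. **The proof written out in [CEF]** quotes the Green–Tao theorem on primes and nilsequences [GT2, Proposition 10.2], which depends on [GT3].

In degree one, sieve methods give bounds that lose no power of $\log x$; see Daboussi [D2], and Srivastav [S] for recent results and history. These arguments are quantitative and also rely on rational approximation.

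### What is new

The theorems are not new. The contribution is a proof of Theorem B, and hence of Theorem A, in which every loss is independent of $x$. As a result, the only exponential sum that has to be evaluated is a geometric series with a fixed irrational frequency.

The proof uses no rational approximation, no division into arcs, no quantitative Weyl inequality, no divisor moments, no complete exponential sums and no Siegel–Walfisz theorem. The price is that it gives no explicit rate of convergence, which Theorem A does not need.

The idea is as follows. The identity $\log=\Lambda*1$ expresses the sum over primes through one linear and one bilinear sum over integers with no prime factor up to $x^{1/s}$. Estimating these trivially loses only a power of $s$. Against polynomial phases, the sifting condition can be replaced by a periodic weight that does not depend on $x$, with an error exponentially small in $s$. With that weight, both sums are negligible by plain differencing. We let $x\to\infty$, and then $s\to\infty$.

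To my knowledge this argument is new, but its ingredients have precedents.

- The sifted form of $\log=\Lambda*1$ was used by Daboussi [D1]; see also [DR].
- Lemma 2 is the fundamental lemma of the sieve, proved by the Brun–Hooley method [Ho, FH].
- Lemma 3 is a variant of a calculation of Tao and Teräväinen [TT, Proposition 1.2], with sifting up to a small power of $N$.
- Exchanging weights after Cauchy–Schwarz comes from the transference method [GT1, CFZ].
- For bounded multiplicative functions, the principle that qualitative bilinear information suffices is due to Daboussi and Kátai [K].

### What is quoted

We use two textbook facts about primes [Da].

- **Chebyshev's bounds:** $\pi(x)\asymp x/\log x$ for $x\ge2$. By partial summation, $\sum_{v<p\le v^2}1/p\ll1$ for all $v>1$.
- **Primes in a fixed progression:** if $(a,q)=1$, then $\pi(x;q,a)/\pi(x)\to1/\varphi(q)$.

The second fact plays no part in Theorem B. It serves only to show that the coefficients $c(\zeta)$, $\zeta\in e(\mathbb Q)$, in the statement of Theorem A exist. It cannot be avoided: for $k_n=p_n$, their existence is equivalent to the convergence of all the ratios $\pi(x;q,a)/\pi(x)$.

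### Notation

We write $[N]=\mathbb Z\cap[1,N]$ and use $\mathbb E$ for a uniform average. In Sections 2–4 we fix $F$ as in Theorem B and put
$$k=\deg F,\qquad f(n)=e(F(n)),\qquad K(m,n)=f(mn)\,\mathbf 1_{mn\le x}.$$
Constants implied by $\ll$ and $O$ depend only on $k$ unless stated otherwise.

For a function $G$ on a product $A_1\times\dots\times A_r$ of finite sets, we have the *box inequality*
$$
|\mathbb E\,G|^{2^r}\le \mathop{\mathbb E}_{\substack{h_{i,0},\,h_{i,1}\in A_i\\ 1\le i\le r}}\ \prod_{\omega\in\{0,1\}^r}\mathcal C^{\omega_1+\dots+\omega_r}G(h_{1,\omega_1},\dots,h_{r,\omega_r}), \tag{1}
$$
where $\mathcal C$ is complex conjugation. It follows by applying the Cauchy–Schwarz inequality $|\mathbb E_{h,v}G(h,v)|^2\le\mathbb E_{h_0,h_1,v}G(h_0,v)\overline{G(h_1,v)}$ to each variable in turn.

## 2. Sums over all integers

**Lemma 1.**

(a) *If $u:\mathbb Z\to\mathbb C$ is periodic, then $\sum_{n\in I}u(n)f(n)=o(N)$ as $N\to\infty$, uniformly over intervals $I\subseteq[N]$.*

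(b) *As $\min(M,N)\to\infty$, we have $\mathbb E_{m\in[M],\,n\in[N]}\,a_mb_nK(m,n)\to0$, uniformly in $x$ and in complex coefficients with $|a_m|,|b_n|\le1$.*

*Proof.* First, for irrational $\theta$ and $r\ge1$, the average
$$
\mathop{\mathbb E}_{h_{i,0},\,h_{i,1}\in[H_i]}e\Bigl(\theta\prod_{i=1}^r(h_{i,0}-h_{i,1})\Bigr) \tag{2}
$$
can be made arbitrarily small by choosing $H_1,\dots,H_r$. To see this, take $H_1=\dots=H_{r-1}=H$ large and let $H_r\to\infty$. With probability at least $1-r/H$, the first $r-1$ differences are non-zero. In that case the average over the last pair is $|\mathbb E_{h\in[H_r]}e(\theta'h)|^2$ for one of finitely many irrational $\theta'$, and this tends to $0$.

Let $\alpha X^j$ be the highest term of $F$ with an irrational coefficient, so $j\ge1$. Choose $q\ge1$ divisible by the denominators of the higher coefficients and, in (a), by the period of $u$. Let $\varepsilon>0$.

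(a) The $j$-fold difference of $F$ with integer steps $qd_1,\dots,qd_j$ equals $\theta d_1\cdots d_j$ modulo $1$, where $\theta=j!\,q^j\alpha$. By (1) and (2) with $r=j$, we can fix ranges $h_i\in[H_i]$ such that
$$\bigl|\mathbb E_h\, f\bigl(n+q(h_1+\dots+h_j)\bigr)\bigr|\le\varepsilon\qquad\text{for every }n\in\mathbb Z.$$
Each of these finitely many shifts preserves $u$. It changes $\sum_I uf$ by at most a constant $C$ independent of $I$ and $N$. Averaging over the shifts gives $|\sum_Iuf|\le\varepsilon N\max|u|+C$.

(b) By convexity we may assume $|a_m|=|b_n|=1$. Extend both sequences to $\mathbb Z$ by the value $1$, and put $g(m,n)=a_mb_nf(mn)$.

Take $j$ multiplicative differences of $g$ in $m$, with steps $qd_1,\dots,qd_j$, and $j$ in $n$, with steps $qd_{j+1},\dots,qd_{2j}$. A difference in $m$ removes $b_n$, and a difference in $n$ removes $a_m$. What remains is the constant $e(\theta d_1\cdots d_{2j})$, where now $\theta=(j!\,q^j)^2\alpha$. By (1) and (2) with $r=2j$, we can fix ranges such that
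$$\Bigl|\mathbb E_h\, g\Bigl(m+q\sum_{i\le j}h_i,\ n+q\sum_{i>j}h_i\Bigr)\Bigr|\le\varepsilon\qquad\text{for all }m,n\in\mathbb Z.$$

The region $\{(m,n)\in[M]\times[N]:mn\le x\}$ meets every row and column in an interval. So each shift changes the sum of $g$ over this region by at most $C(M+N)$, where $C$ depends only on $F$ and $\varepsilon$. Hence that sum has modulus at most $\varepsilon MN+C(M+N)$. ∎

## 3. Sifted integers

The next lemma is standard. We include its proof for completeness.

**Lemma 2** (fundamental lemma). *Let $z\ge2$. For each prime $p\le z$, let $\Omega_p$ be a proper subset of $(\mathbb Z/p\mathbb Z)^t$ of density $g_p\le\kappa/p$. Let $\ell\ge1$ and $H\ge z^{22\ell}$ be integers. Then the proportion of $h\in[H]^t$ with $h\bmod p\notin\Omega_p$ for all $p\le z$ is*
$$\bigl(1+O_{t,\kappa}(2^{-\ell})\bigr)W,\qquad\text{where } W=\prod_{p\le z}(1-g_p).$$

*Proof.* Constants here depend on $t$ and $\kappa$. Split the primes up to $z$ into blocks $B_j=\{p:z^{2^{-j}}<p\le z^{2^{1-j}}\}$, $1\le j\le J$, where $2^J\le 2\log_2z$. By Chebyshev's bounds, $\sum_{p\in B_j}g_p\le C$ for a constant $C$. Also $1-g_p\ge\max(p^{-t},1-\kappa/p)\gg1$. Hence
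$$W_j:=\prod_{p\in B_j}(1-g_p)\gg1,\qquad W\ge e^{-O(J)}\gg1/z .$$

Let $X_j(h)$ count the primes $p\in B_j$ with $h\bmod p\in\Omega_p$, and put
$$Y_j=\sum_{i=0}^{2j\ell}(-1)^i\binom{X_j}{i},\qquad R_j=\binom{X_j}{2j\ell+1}.$$
We have $Y_j=1$ if $X_j=0$, and $Y_j=\binom{X_j-1}{2j\ell}$ otherwise. So $0\le Y_j-\mathbf 1_{X_j=0}\le R_j$. Telescoping the product gives
$$
0\le Y-\mathbf 1_{X_1=\dots=X_J=0}\le R,\qquad\text{where } Y=\prod_jY_j,\quad R=\sum_jR_j\prod_{i\ne j}Y_i. \tag{3}
$$

Let $\mathbb E$ be the average over $[H]^t$, and let $\mathbb E'$ be the average over all $h$ modulo $\prod_{p\le z}p$. Both $Y$ and $R$ expand as sums, with coefficients $0,\pm1$, of the indicators of the events "$h\bmod p\in\Omega_p$ for all $p\mid d$". Here $d$ is squarefree and
$$d\le z^{\sum_j2^{1-j}(2j\ell+1)}\le D:=z^{8\ell+2}.$$
Such an event depends only on $h\bmod d$, so its probabilities under $\mathbb E$ and $\mathbb E'$ differ by $O(d/H)$. By (3), the required proportion is therefore $W+O(\mathbb E'R+D^2/H)$. The last term satisfies $D^2/H\le z^{-2\ell}\ll2^{-\ell}W$.

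Under $\mathbb E'$, the residues modulo different primes are independent. Thus
$$\mathbb E'R_j\le \frac{C^{2j\ell+1}}{(2j\ell+1)!}\le\varepsilon_jW_j\qquad\text{with }\varepsilon_j\ll2^{-j\ell},$$
and so $\mathbb E'Y_j\le(1+\varepsilon_j)W_j$. Using independence again,
$$\mathbb E'R\le W\sum_j\varepsilon_j\prod_i(1+\varepsilon_i)\ll2^{-\ell}W.\qquad∎$$

For $z\ge2$, let $\rho_z$ be the indicator of the integers with no prime factor $\le z$, and put
$$V(z)=\prod_{p\le z}\Bigl(1-\frac1p\Bigr),\qquad \nu_z=\frac{\rho_z}{V(z)}.$$
The function $\nu_z$ is periodic with mean $1$. Moreover
$$
\log z\le\sum_{n\le z}\frac1n\le\frac1{V(z)}\le\prod_{2\le n\le z}\frac n{n-1}\le z. \tag{4}
$$

The next lemma says that polynomial phases barely notice sifting by large primes.

**Lemma 3.** *There is $\delta=\delta(k)>0$ with the following property. Let $s\ge44$, $w=2^s$ and $w\le z\le N^{1/s}$. Then, for every interval $I\subseteq[N]$ and every real polynomial $Q$ of degree at most $k$,*
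$$\sum_{n\in I}\bigl(\nu_z(n)-\nu_w(n)\bigr)e(Q(n))\ll2^{-\delta s}N .$$

*Proof.* Put $\psi=\nu_z-\nu_w$, $r=k+1$ and $H=\lceil\sqrt N\,\rceil$. By (4), $|\psi|\le z$. So replacing $n$ by $n+h_1+\dots+h_r$ in the summand, with $h_i\in[H]$, changes the sum by $O(zH)=O(2^{-s/2}N)$.

Average over these shifts and apply (1) for each fixed $n$. The phase cancels because $r>\deg Q$. Taking $\delta=2^{-r}/44$, it therefore suffices to prove, uniformly in $n$, that
$$
\mathbb E_{h\in[H]^{2r}}\prod_{\omega\in\{0,1\}^r}\psi(L_\omega)\ll2^{-s/44},\qquad\text{where } L_\omega=n+h_{1,\omega_1}+\dots+h_{r,\omega_r}. \tag{5}
$$

For $S\subseteq\{0,1\}^r$, let $g_p(S)$ be the proportion of $h$ modulo $p$ for which $p$ divides some $L_\omega$ with $\omega\in S$. All the forms can take the value $1$ simultaneously, so $g_p(S)<1$. Of two distinct forms, each contains a variable that the other does not. Hence the forms are uniformly distributed and pairwise independent modulo every $p$, which gives
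$$\frac{|S|}p-\binom{|S|}2\frac1{p^2}\le g_p(S)\le\frac{|S|}p.$$
Consequently
$$\beta_p(S):=\frac{1-g_p(S)}{(1-1/p)^{|S|}}=1+O(p^{-2}).$$

Apply Lemma 2 with $t=2r$, $\kappa=2^r$ and $\ell=\lfloor s/44\rfloor$; note that $H\ge z^{s/2}\ge z^{22\ell}$. We sift all the forms by the primes $p\le w$, and the forms indexed by $S$ also by the primes $w<p\le z$. This gives
$$
\begin{aligned}
\mathbb E_h\prod_{\omega\in S}\nu_z(L_\omega)\prod_{\omega\notin S}\nu_w(L_\omega)
&=\bigl(1+O(2^{-\ell})\bigr)\prod_{p\le w}\beta_p(\{0,1\}^r)\prod_{w<p\le z}\beta_p(S)\\
&=\prod_{p\le w}\beta_p(\{0,1\}^r)+O\bigl(2^{-\ell}+w^{-1}\bigr).
\end{aligned}
$$
The left side of (5) is the sum of these averages over $S$, with signs $(-1)^{|S|}$. The main term does not depend on $S$, so it cancels. This proves (5). ∎

## 4. Proof of Theorem B

Fix $s\ge44$ and put
$$z=x^{1/s},\qquad y=z^{1/s},\qquad w=2^s .$$
We let $x\to\infty$ with $s$ fixed, so we may assume $y\ge w$. Terms $o(1)$ may depend on $F$ and $s$, but implied constants still depend only on $k$.

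Multiply the identity $\log n=\sum_{m\mid n}\Lambda(m)$, where $\Lambda$ is the von Mangoldt function, by $\rho_z(n)f(n)$ and sum over $n\le x$. The function $\rho_z$ is completely multiplicative and vanishes on $(1,z]$, so
$$
\underbrace{\sum_{n\le x}\rho_z(n)f(n)\log n}_{\Sigma_1}
=\sum_{m\le x}\Lambda(m)\rho_z(m)f(m)
+\underbrace{\sum_{m,n>z}\Lambda(m)\rho_z(m)\rho_z(n)K(m,n)}_{\Sigma_2}.
$$
Restoring the primes up to $z$ and removing the higher prime powers in the middle sum, we obtain
$$
\sum_{p\le x}f(p)\log p=\Sigma_1-\Sigma_2+O(\sqrt x\log x). \tag{6}
$$

**The linear sum.** By Lemma 3 and Lemma 1(a) with $u=\nu_w$,
$$\sum_{n\in I}\nu_z(n)f(n)\ll\bigl(2^{-\delta s}+o(1)\bigr)x$$
uniformly over intervals $I\subseteq[x]$. By (4) we have $V(z)\log x\le s$. Hence
$$
\Sigma_1=V(z)\int_1^x\sum_{t<n\le x}\nu_z(n)f(n)\,\frac{dt}t\ll s\bigl(2^{-\delta s}+o(1)\bigr)x. \tag{7}
$$

**The bilinear sum.** We claim that, uniformly for $M,N\ge z$ and $|a_m|,|b_n|\le1$,
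$$
B:=\mathbb E_{m\in[M],\,n\in[N]}\ \nu_y(m)\nu_y(n)\,a_mb_nK(m,n)\ll2^{-\delta s/4}+o(1). \tag{8}
$$

Since $M,N\ge y^s$, Lemma 3 applies to $\nu_y-\nu_w$ on both $[M]$ and $[N]$. For large $x$, the fixed periodic function $\nu_w$ has average at most $2$ on these ranges. Lemma 3 with $Q=0$ then shows that $\nu_y$ has average $O(1)$ on them.

Apply Cauchy–Schwarz in $m$ with weight $\nu_y(m)$. This removes $a_m$ and duplicates $n$. Apply it again in $(n,n')$ with weight $\nu_y(n)\nu_y(n')$, which removes $b_n\overline{b_{n'}}$. The result is
$$
|B|^4\ll\mathop{\mathbb E}_{\substack{m,m'\in[M]\\ n,n'\in[N]}}\nu_y(m)\nu_y(m')\nu_y(n)\nu_y(n')\,K(m,n)\overline{K(m,n')}\,\overline{K(m',n)}K(m',n').
$$

Fix any three of the four variables. As a function of the fourth, the product of the $K$'s has the form $\gamma\,\mathbf 1_I\,e(Q)$, where $\gamma$ is a constant with $|\gamma|\le1$, $I$ is an interval and $\deg Q\le k$. By Lemma 3 we may therefore replace the four weights $\nu_y$ by $\nu_w$, one at a time. Each replacement costs $O(2^{-\delta s})$, because the other three weights have bounded averages.

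After these replacements, fix $m'$ and $n'$. The remaining average over $m,n$ is $w^4$ times an average of the form in Lemma 1(b), since $0\le\nu_w\le w$. As $w$ is fixed, it is $o(1)$, uniformly in $m',n'$. This proves (8).

Now split $\Sigma_2$ into pieces $M/2<m\le M$, with $M$ a power of $2$, and put $N=2x/M$. In a non-empty piece we have $z<m\le M$ and $z<n<N$. In particular $M<x$, so there are $O(\log x)$ such pieces. Define
$$a_m=\mathbf 1_{m>M/2}\,\frac{\Lambda(m)\rho_z(m)}{\log x},\qquad b_n=\mathbf 1_{n>z}\,\rho_z(n).$$
Since $\rho_z=V(y)\,\nu_y\rho_z$, the piece equals $M\lfloor N\rfloor V(y)^2(\log x)\,B$. By (4) we have $V(y)\le s^2/\log x$, so the piece is $O(s^4x|B|/\log x)$. Summing over the pieces and using (8),
$$
\Sigma_2\ll s^4\bigl(2^{-\delta s/4}+o(1)\bigr)x. \tag{9}
$$

**Conclusion.** By (6), (7) and (9),
$$\limsup_{x\to\infty}\frac1x\Bigl|\sum_{p\le x}f(p)\log p\Bigr|\ll s^4\,2^{-\delta s/4}.$$
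Letting $s\to\infty$ shows that the left side is $0$. Chebyshev's upper bound gives
$$\sum_{p\le x}\log(x/p)=\int_2^x\pi(t)\,\frac{dt}t=o(x).$$
Hence $\sum_{p\le x}f(p)=o(x/\log x)$, which is $o(\pi(x))$ by Chebyshev's lower bound. ∎

## 5. Proof of Theorem A

This step is the usual proof of Wiener's lemma, as in [CEF].

If $\zeta=e(\alpha)$ with $\alpha$ irrational, then $F=\alpha P$ has an irrational leading coefficient. So $c(\zeta)=0$, by Lemma 1(a) when $k_n=P(n)$ and by Theorem B when $k_n=P(p_n)$.

If $\zeta\in e(\mathbb Q)$, then $n\mapsto\zeta^{P(n)}$ is periodic. It therefore has a mean along the integers. It also has a mean along the primes, by the quoted fact on primes in a fixed progression. Thus $c$ exists everywhere, and $|c|\le1$.

Let $\sigma$ be the image of $\mu\times\mu$ under $(\xi,\lambda)\mapsto\xi\overline\lambda$. By Fubini's theorem,
$$
|\widehat\mu(n)|^2=\int\zeta^n\,d\sigma(\zeta),\qquad
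\sigma(\{\zeta\})=\int\mu(\{\lambda\zeta\})\,d\mu(\lambda)=\sum_{\lambda\text{ atom}}\mu(\{\lambda\})\,\mu(\{\lambda\zeta\}).
$$
The last equality holds because the integrand vanishes outside a countable set. Dominated convergence now gives the required formula:
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N|\widehat\mu(k_n)|^2=\int c\,d\sigma=\sum_{\zeta\in e(\mathbb Q)}c(\zeta)\,\sigma(\{\zeta\}).
$$

This number is real, so we may replace $c$ by $\operatorname{Re}c\le1$. It is therefore at most
$$
\sum_{\zeta\in e(\mathbb Q)}\sigma(\{\zeta\})=\sum_{\lambda\text{ atom}}\mu(\{\lambda\})\,\mu\bigl(\lambda e(\mathbb Q)\bigr)=\sum_{\lambda\in U}\mu\bigl(\lambda e(\mathbb Q)\bigr)^2 .
$$
Since $|c|\le1$, equality holds exactly when $c(\zeta)=1$ for every $\zeta\in e(\mathbb Q)$ with $\sigma(\{\zeta\})>0$. These $\zeta$ are precisely the quotients of two atoms in the same coset of $e(\mathbb Q)$. ∎

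**Remark.** Without the fact on primes in progressions, dominated convergence on $\mathbb T\setminus e(\mathbb Q)$ still bounds $\limsup_N\frac1N\sum_{n\le N}|\widehat\mu(k_n)|^2$ by $\sum_{\lambda\in U}\mu(\lambda e(\mathbb Q))^2$. In particular, the vanishing of the limit for continuous $\mu$ needs nothing about primes beyond Chebyshev's bounds.
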